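\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GW}{GW}

\title{Arithmetic inflection of hyperelliptic curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotterill, Darago and Han computed the local indices in the $\mb{A}^1$-Pl\"ucker formula for multiples of the $g^1_2$ on a hyperelliptic curve, under restrictions on the field, the multiple and the point. We remove these restrictions. In every characteristic we find the least possible inflectionary multiplicity of a ramification point, together with a necessary and sufficient condition for it to be attained. We then determine all multiplicities in the inflection divisor of a general hyperelliptic curve.
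\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Inflection on hyperelliptic curves}
A point of a curve is an \emph{inflection point} of an $n$-dimensional space of sections of a line bundle if some nonzero section in the space vanishes there to order at least $n$. Pl\"ucker's formula counts these points, each weighted by the order of vanishing of a Wronskian. Its refinement in $\mb{A}^1$-homotopy theory replaces the weights by local Euler indices in the Grothendieck--Witt group $\GW(F)$ of the base field. This paper is about the individual terms of both sums.

Let $\pi:X\to\mb{P}^1$ be a hyperelliptic curve of genus $g\ge1$ over a field $F$ of characteristic $p\ge 0$, with ramification locus $R_\pi$. We consider the complete linear series of $L=\pi^*\mc{O}(\ell)$. The case $\ell\le g$ is elementary (Remark~\ref{rem:small}), so we assume $\ell>g$ and put
\[
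a=\ell+1,\qquad b=\ell-g,\qquad n=a+b=h^0(L),\qquad G=\binom{g+1}{2}.
\]
When the Hasse Wronskian of $|L|$ is not identically zero, its divisor has degree $gn^2$.

\subsection{Known local formulae}
For $p\ne2$ and curves with a rational ramification point, Cotterill, Darago and Han \cite{CDH} showed that the local indices add up to $\frac{gn^2}{2}\mb{H}$, where $\mb{H}=\langle1\rangle+\langle-1\rangle$. They computed the index at a point $P$ assuming that
\begin{enumerate}
\item[(i)] $F$ is perfect and $p\neq2$;
\item[(ii)] $2\ell-g\equiv1\pmod 4$;
\item[(iii)] $\pi$ is ramified or split at $P$;
\item[(iv)] if $P\in R_\pi$, a certain binomial determinant $\det M(\ell,g)$ is nonzero in $F$.
\end{enumerate}
In that situation a ramification point has multiplicity $G$. The sequel \cite{CDGHS} extends the computation of the Wronskian to superelliptic curves, in characteristic zero or sufficiently large.

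The same Wronskians occur as Cantor's division polynomials \cite{Ca}, and we follow Cantor in treating them by Pad\'e approximation. De Jong \cite{dJ} evaluated them at branch points using Hankel determinants of Catalan numbers. Boxall \cite{Bo} constructed them in all characteristics, and observed that for small $p$ their degree can drop and that they can vanish identically. For the general theory of inflection in characteristic $p$, see \cite{Ne,SV}.

The serious restriction is (iv). It fails, for instance, whenever $\ell$ is divisible by a power of $p$ greater than $2g$. For $g\ge2$ we know of no earlier determination of the multiplicities when it fails.

\subsection{Multiplicities along the ramification locus}\label{subsec:squares}
The answer is governed by a pattern of squares in the plane. Let $q>1$ be a power of $p$. A \emph{square of level $q$} is an open set
\[
\big(\lceil iq/2\rceil,\lceil (i+1)q/2\rceil\big)\times\big(\lfloor jq/2\rfloor,\lfloor (j+1)q/2\rfloor\big)\subset\mb{R}^2,\qquad i,j\ge0,\quad i+j\text{ odd}.
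\]
If $(a,b)$ lies in no square, and in particular if $p=0$, put $\alpha=\beta=0$. Otherwise let $(a_0,a_1)\times(b_0,b_1)$ be the square of highest level containing $(a,b)$, and put
\[
\alpha=\min(a-a_0,\,b_1-b),\qquad \beta=\min(a_1-a,\,b-b_0).
\]
Thus the antidiagonal through $(a,b)$ leaves that square at $(a-\alpha,b+\alpha)$ and $(a+\beta,b-\beta)$. Define
\begin{equation}\label{eq:mu}
\mu=\begin{cases} G+2\alpha\beta & \text{if } p\ne2,\\ 2G+2(2\alpha-1)\beta & \text{if } p=2.\end{cases}
\end{equation}
Theorems~\ref{thm:odd} and~\ref{thm:two} show that \emph{on every hyperelliptic curve, each geometric ramification point $P$ has multiplicity at least $\mu$, with equality if and only if an explicit Toeplitz determinant $\Delta_P$ is nonzero}. Hypothesis (iv) is exactly the case $\alpha=\beta=0$. For $p\ne2$, Proposition~\ref{prop:expansion} gives the entire expansion of the Wronskian at $P$.

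\subsection{Multiplicities on a general curve}
Let $q_0$ be the largest power of $p$ dividing $n$, with $q_0=1$ if $p=0$. Theorem~\ref{thm:general} shows that \emph{for all $p$, $g$ and $\ell>g$, the inflection divisor of a general hyperelliptic curve is}
\[
\mu\sum_{P\in R_\pi}P\;+\;q_0 I,\qquad I\text{ \emph{reduced and disjoint from} }R_\pi .
\]
For $g=1$ this is the familiar description of the $n$-torsion of an ordinary elliptic curve. For $(p,g,\ell)=(2,3,5)$, to take another example, there are four points of multiplicity $24$ and twelve of multiplicity $8$.

\subsection{Local Euler indices}
Theorem~\ref{thm:index} gives the local index at every inflection point of every curve with a rational ramification point and nonzero Wronskian, with none of the hypotheses (i)--(iv). At a ramification point with $\Delta_P\neq0$ it is a closed formula. If $\Delta_P=0$ it involves the first nonzero term of the Wronskian, whose position we do not determine in closed form. Some exceptional set is unavoidable: Proposition~\ref{prop:example} gives an \emph{ordinary} curve on which every point is inflectionary.

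\subsection{Outline}
Section~\ref{sec:pade} writes the Wronskian as a Toeplitz determinant and identifies the squares with the blocks of a Pad\'e table. Section~\ref{sec:local} contains the local formulae. Section~\ref{sec:general} treats the general curve; the main point there is that $g+1$ consecutive Wronskians cut out a locus of codimension $g+1$. Section~\ref{sec:special} makes the results explicit for $p>2g$ and discusses special curves.

\subsection{Conventions}
Derivatives and Wronskians are those of Hasse. The $j$-th coefficient of a power series $Y$ in $Z$ is written $Y_j$ or $[Z^j]Y$, and is zero for $j<0$. An empty determinant equals $1$, and the zero function has order $\infty$.

\section{Wronskians and Pad\'e tables}\label{sec:pade}

\subsection{The inflection polynomial}
For a power series $Y\in\Lambda[[Z]]$ over a ring $\Lambda$, put
\[
T_{u,v}(Y)=\det(Y_{u+j-i})_{0\le i,j<v}.
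\]
This is the determinant of $1,Z,\dots,Z^{u-1},Y,ZY,\dots,Z^{v-1}Y$ in the monomial basis of $\Lambda[Z]/(Z^{u+v})$. It is unchanged by adding to $Y$ a polynomial of degree at most $u-v$, and $T_{u,v}(cY(dZ))=c^vd^{uv}T_{u,v}(Y)$.

Write $X$ as
\begin{equation}\label{eq:curve}
y^2+h(x)y=f(x),\qquad \deg h\le g+1,\quad \deg f\le 2g+2 .
\end{equation}
If $p\neq 2$ we take $h=0$ unless stated otherwise. Put $\eta=2y+h$ and $\omega=dx/\eta$; the form $\omega$ generates $K_X$ on the affine curve. Near $x=\infty$ we use $x^*=1/x$ and $y^*=y/x^{g+1}$, which satisfy \eqref{eq:curve} with the reversed polynomials $h^*,f^*$. Stars will always refer to this second chart.

As in \cite{CDH}, order the basis of $H^0(L)$ as $\lambda=(1,y,x,xy,\dots,x^{b-1},x^{b-1}y;x^b,\dots,x^\ell)$, and let $w(\lambda)$ be its Wronskian, a section of $L^{n}\otimes K_X^{\binom n2}$. Moving the multiples of $y$ to the end of the list has sign $\epsilon=(-1)^{ab+b+\binom b2}$. So $w(\lambda)=\epsilon\,T_{a,b}(y(x+Z))\,dx^{\binom n2}$, where $y(x+Z)$ is the Taylor series of $y$. Since $\binom n2=G+2ab-b$, we get
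\begin{equation}\label{eq:psi}
w(\lambda)=\eta^G\psi\,\omega^{\binom n2},\qquad\text{where}\quad \psi:=\epsilon\,\eta^{2ab-b}\,T_{a,b}(y(x+Z)).
\end{equation}

Let $C=Z+Z^2+2Z^3+5Z^4+\cdots$ be the Catalan series, so that $C=Z+C^2$. The Hankel determinant evaluation of de Sainte-Catherine and Viennot \cite{DV} reads
\[
(-1)^{\binom b2}T_{a,b}(C)=K:=\prod_{1\le i\le j\le g}\frac{2b+i+j}{i+j}.
\]
The first two assertions of the next lemma are essentially in \cite{Ca,Bo,dJ}.

\begin{lemma}\label{lem:psi}
The function $\psi$ is a universal polynomial in $x$ and the coefficients of $f$ and $h$. At an affine ramification point its value is $K\,(f'-h'y)^{ab}$. Moreover
\begin{equation}\label{eq:star}
\omega^*=-x^{g-1}\omega,\qquad \eta^G\psi=(-1)^{ab}x^{gn^2/2}\,(\eta^*)^{G}\psi^*.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi=\epsilon T_{a,b}(Y)$ for $Y=(y(x+\eta^2Z)-y)/\eta$. Write $f(x+\eta^2Z)=f+\eta^2Z\tilde f$ and $h(x+\eta^2Z)=h+\eta^2Z\tilde h$. Then
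\[
Y^2+(1+\eta Z\tilde h)Y=Z(\tilde f-\tilde hy),
\]
so the coefficients of $Y$ are universal polynomials in $x$, $y$ and the coefficients of $f,h$. The hyperelliptic involution negates $\eta$ and multiplies $T_{a,b}(y(x+Z))$ by $(-1)^b$. It therefore fixes $\psi$, which is thus a polynomial in $x$. Where $\eta=0$ the equation gives $Y=-C(-(f'-h'y)Z)$, and the stated value follows.

The formula for $\omega^*$ is immediate. The basis $\lambda$ is obtained from $x^\ell\lambda^*$ by reversing the order of $a$ of its elements and of the other $b$. Now use $\binom a2+\binom b2+\binom n2\equiv ab\pmod 2$ and $\ell n+(g-1)\binom n2=gn^2/2$.
\end{proof}

Comparing this with the leading term found in \cite[\S3.4]{CDH} over $\mb{Q}$ shows that $K=\det M(\ell,g)$.

\subsection{An exchange lemma}
Let $k$ be a field and $Y\in k[[Z]]$. Call $(u,v)$ \emph{normal} for $Y$ if $T_{u,v}(Y)\ne0$. We need the following form of the classical block structure of Pad\'e tables \cite{Gr}. In it, $z$ stands for either $Z$ or $1+Z$; normality may be tested with the powers of either.

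\begin{lemma}\label{lem:exchange}
Let $(u,v)$ be normal, with $u+v=n$. Suppose that $BY\equiv A \pmod{Z^n}$, where $B$ is monic of degree $v$ and $A\neq0$ has degree $u'<u$. Let $u'\le c\le u$, and work in $k[Z]/(Z^n)$.
\begin{enumerate}
\item The elements $z^jY$ with $j<v+c-u'$ lie in the span of the $z^i$ $(i<c)$ and the $z^jY$ $(j<v)$.
\item The $z^i$ $(i<c)$ and the $z^jY$ with $j<v$ or $v+c-u'\le j<n-u'$ form a basis.
\end{enumerate}
In particular $(u',n-u')$ is normal, and $(c,n-c)$ is not normal for $u'<c<u$.
\end{lemma}

\begin{proof}
The relations $z^iBY\equiv z^iA$ for $0\le i<c-u'$ give (1) by induction. So the span of the $n$ elements in (2) contains $z^jY$ for all $j<n-u'$, and hence $z^iA$ for all $i<u-u'$. It also contains the polynomials of degree less than $u'$, and hence all those of degree less than $u$. As $(u,v)$ is normal, it is the whole space.
\end{proof}

\subsection{The Pad\'e table of the Catalan series modulo $p$}
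We first record three facts about the squares of \S\ref{subsec:squares}.

(a) A square containing a lattice point $(u,v)$ with $u\ge v$ has $(i+1)q/2>u\ge v>jq/2$, and hence $i>j$. In particular $a_0\ge b_1$, so
\begin{equation}\label{eq:alpha}
2\alpha\le a-b=g+1.
\end{equation}

(b) The squares of level $q$ are cells of a grid, which refines the grids of higher level. For odd $p$ its lines are $u\equiv0,\frac12$ and $v\equiv0,-\frac12 \pmod q$. A boundary point of a square therefore lies in no square of the same or lower level, and a square of higher level containing it contains the whole square. Hence \emph{$(a-\alpha,b+\alpha)$ and $(a+\beta,b-\beta)$ lie in no square}.

(c) For $p=2$, call a square \emph{principal} if $(i,j)=(2m+1,2m)$. By looking at the highest binary digit in which two indices differ, we see that every square with $i>j$ lies in a principal one. In the same way, the closed principal squares tile the union of the cells $[u,u+1]\times[v,v+1]$ with $u>v\geq 0$. The line $u+v=n$ meets a principal square when $n=(2m+1)q+r$ with $|r|<q/2$. With $r_+=\max(r,0)$, the resulting chord joins the points where
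\begin{equation}\label{eq:chord}
v=mq+r_+\qquad\text{and}\qquad u=mq+q/2+r_+ .
\end{equation}

\begin{prop}\label{prop:table}
Let $u\ge v\ge0$. Then $T_{u,v}(C)\neq0$ in $F$ if and only if $(u,v)$ lies in no square. For $p\ne2$ the same holds for $T_{u,v}(\sqrt{1+Z})$.
\end{prop}

For $p=2$ this is equivalent to a result of Cigler \cite[Thm.~3.1]{Ci}. We include a proof because we shall deform it in \S\ref{subsec:two}.

\begin{proof}
Let $p\ne2$. As $C=(1-\sqrt{1-4Z})/2$, it suffices to treat $\sqrt{1+Z}$. Recall that
\begin{equation}\label{eq:vandermonde}
\det\binom{e_i}{j}_{0\le i,j<N}=\prod_{i<j}\frac{e_j-e_i}{j-i}.
\end{equation}
For $e=(0,\dots,u-1,\frac12,\dots,v-\frac12)$ the left side is $T_{u,v}(\sqrt{1+Z})$, which settles $p=0$. For odd $p$ its $p$-adic valuation is $\sum_q\big(N_q(e)-N_q(0,1,\dots,u+v-1)\big)$, where $N_q$ counts pairs that are congruent modulo $q$. By convexity each summand is nonnegative, and it vanishes exactly when the numbers of $e_i$ in any two classes modulo $q$ differ by at most one.

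Let $\bar u,\bar v\in[0,q)$ be the residues of $u,v$. After discarding complete residue systems, the $e_i$ form two arcs in $\mb{Z}/q$, of lengths $\bar u$ and $\bar v$, starting at $0$ and $\frac{q+1}2$. The summand is positive exactly when these arcs overlap without covering $\mb{Z}/q$. This means that
\[
\bar u>\tfrac{q+1}2,\quad 0<\bar v<\tfrac{q-1}2\qquad\text{or}\qquad 0<\bar u<\tfrac{q+1}2,\quad \bar v>\tfrac{q-1}2 ,
\]
that is, $(u,v)$ lies in a square of level $q$.

Let $p=2$, so that $C=\sum_{j\ge0}Z^{2^j}$. We use induction on $u+v$, which we denote by $n$ in this paragraph. The point $(n,0)$ is normal, and by (c) the segment from $(n,0)$ to $(\lceil n/2\rceil,\lfloor n/2\rfloor)$ is a union of chords \eqref{eq:chord}. For such a chord $2m+1<n$, so $(m+1,m)$, which lies in no square, is normal by induction. Thus $B_0C\equiv A_0\pmod{Z^{2m+1}}$ with $B_0$ monic of degree $m$ and $\deg A_0\le m$. Raising to the $q$-th power and using $C=Z+Z^2+Z^4+\dots+Z^{q/2}+C^q$ gives
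\[
Z^{r_+}B_0^q\,C\equiv Z^{r_+}\big(B_0^q\,(Z+Z^2+Z^4+\dots+Z^{q/2})+A_0^q\big)\pmod{Z^n}.
\]
The two polynomials here have the degrees \eqref{eq:chord}. By Lemma~\ref{lem:exchange}, normality passes from the lower end of each chord to the upper end, and fails in between.
\end{proof}

\section{Local inflection formulae over an arbitrary field}\label{sec:local}

In \S\ref{subsec:odd} and \S\ref{subsec:two}, $P$ is a geometric ramification point with $x(P)=\gamma$. A ramification point at infinity is treated in the starred chart, with $\gamma=0$.

\subsection{Ramification points in characteristic other than $2$}\label{subsec:odd}
Put $s=x-\gamma$, and define $H\in 1+sF(\gamma)[[s]]$ by
\[
f(\gamma+s)=f'(\gamma)\,s\,H(s)^2 .
\]
For a partition $\nu$ with at most $b$ parts, put $S_\nu(H)=\det(H_{\nu_i-i+j})_{1\le i,j\le b}$ and
\[
K_\nu=K\prod_{\square\in\nu}\frac{(b+c_\square)(2b+2c_\square+1)}{\mathrm{hk}_\square\,(2c_\square-2g-1)} .
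\]
Here $c_\square$ is the content (column minus row) of a box, and $\mathrm{hk}_\square$ is its hook length.

\begin{prop}\label{prop:expansion}
The numbers $K_\nu$ lie in $\mb{Z}[\frac12]$, and for $p\ne2$ we have
\[
\psi(\gamma+s)=f'(\gamma)^{ab}\,H(s)^{2ab-b}\sum_\nu K_\nu\,S_\nu(H)\,s^{|\nu|}.
\]
\end{prop}

\begin{proof}
Let $t=y/H$, so that $t^2=f'(\gamma)s$ and $D_x^i(s^jt)=\binom{j+1/2}{i}s^{j-i}t$. The determinant $T_{a,b}(y(x+Z))$ is the Wronskian of $1,\dots,s^{a-1},y,\dots,s^{b-1}y$ with respect to $x$. Expand $s^jy=\sum_m H_{m-j}s^mt$ and apply the Cauchy--Binet formula. This gives
\[
T_{a,b}(y(x+Z))=t^bs^{-ab}\sum_\nu\kappa_\nu S_\nu(H)s^{|\nu|},
\]
where $\kappa_\nu\in\mb{Z}[\frac12]$ is the determinant \eqref{eq:vandermonde} for
\begin{equation}\label{eq:exponents}
e=(0,\dots,a-1,\ \nu_b+\tfrac12,\ \nu_{b-1}+\tfrac32,\ \dots,\ \nu_1+b-\tfrac12).
\end{equation}
By \eqref{eq:psi} we obtain the asserted formula with $\epsilon\,2^{2ab-b}\kappa_\nu$ in place of $K_\nu$. For $\nu=\emptyset$ these two numbers agree, by Lemma~\ref{lem:psi} in characteristic zero.

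It remains to compute $\kappa_\nu/\kappa_\emptyset$ from \eqref{eq:vandermonde}. The pairs of half-integers contribute $\prod(b+c_\square)/\mathrm{hk}_\square$, by the hook-content formula. Adding a box of content $c$ moves a half-integer from $b+c-\frac12$ to $b+c+\frac12$. This multiplies the contribution of the mixed pairs by $(b+c+\frac12)/(b+c+\frac12-a)=(2b+2c+1)/(2c-2g-1)$.
\end{proof}

Let $(\alpha^\beta)$ be the partition with $\beta$ parts equal to $\alpha$.

\begin{thm}\label{thm:odd}
Let $p\ne2$ and put $\Delta_P=T_{\alpha,\beta}(H)$. Then $K_{(\alpha^\beta)}\ne0$ in $F$, and
\[
\psi(\gamma+s)=K_{(\alpha^\beta)}\,f'(\gamma)^{ab}\,\Delta_P\,s^{\alpha\beta}+O(s^{\alpha\beta+1}).
\]
Hence $\ord_Pw(\lambda)\ge G+2\alpha\beta$, with equality if and only if $\Delta_P\ne0$.
\end{thm}

\begin{proof}
We have $S_{(\alpha^\beta)}(H)=\Delta_P$, $\ord_P\eta=1$ and $\ord_Ps=2$. So it suffices to show that, in $F$, we have $\kappa_{(\alpha^\beta)}\ne0$, and $\kappa_\nu=0$ unless $\nu\supseteq(\alpha^\beta)$. If $\alpha=\beta=0$, this is Proposition~\ref{prop:table}. Assume therefore that $\alpha,\beta>0$.

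Put $z=1+Z$ and $Y=\sqrt{1+Z}$. By \eqref{eq:exponents}, $\kappa_\nu\neq0$ exactly when the $z^i$ $(i<a)$ and the $z^{\nu_i+b-i}Y$ $(1\le i\le b)$ form a basis of $F[Z]/(Z^n)$.

The point $(u,v)=(a+\beta,b-\beta)$ is normal, by Proposition~\ref{prop:table} and (b). So there is a relation $BY\equiv A$ with $B$ monic of degree $v$ and $\deg A<u$. Here $A\neq0$, since $Y$ is a unit and $v<n$. The next normal point up the antidiagonal is $(a-\alpha,b+\alpha)$, so Lemma~\ref{lem:exchange} forces $\deg A=a-\alpha$.

Now apply that lemma with $c=a$. Part (2) says that $\kappa_{(\alpha^\beta)}\ne0$. By part (1), if $\kappa_\nu\ne0$ then at most $b-\beta$ of the exponents $\nu_i+b-i$ are smaller than $b-\beta+\alpha$. This means that $\nu_\beta\ge\alpha$.
\end{proof}

\subsection{Ramification points in characteristic $2$}\label{subsec:two}
Now let $p=2$, so that $h(\gamma)=0$. If $h'(\gamma)=0$, put $\Delta_P=0$. If $h'(\gamma)\ne0$ and $\beta=0$, put $\Delta_P=1$. In the remaining case, let $q$ be the level of the square that defines $\alpha$ and $\beta$, and set
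\[
\rho=\frac{f'(\gamma)+h'(\gamma)y(P)}{h'(\gamma)^2},\qquad h_1(s)=\frac{h(\gamma+\rho s)}{h'(\gamma)\rho s},\qquad H(s)=h_1(s)\sum_{d=1,2,4,\dots,q/2}s^{q/2-d}.
\]
Here $\rho\ne0$ because $X$ is smooth. Put $\Delta_P=T_{\alpha-1,\beta}(H)$.

\begin{thm}\label{thm:two}
For $p=2$ we have $\ord_Pw(\lambda)\ge 2G+2(2\alpha-1)\beta$, with equality if and only if $\Delta_P\ne0$.
\end{thm}

\begin{proof}
We work over an algebraically closed field $k$. If $\beta=0$, then $\psi(\gamma)\ne0$ by Lemma~\ref{lem:psi} and Proposition~\ref{prop:table}, so the order is $2G\ord_\gamma h$ and we are done. Let $\beta>0$, and assume until Step 5 that $h'(\gamma)\ne0$. By (c) the square defining $\alpha,\beta$ is principal. In the notation of \eqref{eq:chord},
\[
b-\beta=mq+r_+,\qquad a-\alpha=mq+q/2+r_+,\qquad \alpha+\beta\le q/2 .
\]

\emph{Step 1: a deformation of $C$.} Put $x=\gamma+\rho s$ and $\Lambda=k[[s]]$. The function $U=(y+y(P))/h$ satisfies $U^2+U\in 1/s+\Lambda$. Hence $U=\theta+\delta(s)$, with $\theta^2+\theta=1/s$ and $\delta\in\Lambda$. Replace $s$ by $\tilde s=s+s^2Z$. Then $1/s$ increases by $\zeta=Z/(1+sZ)$, so $\theta$ increases by $C(\zeta)$, and $y$ becomes
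\[
y(P)+h(\gamma+\rho\tilde s)\big(\theta+C(\zeta)+\delta(\tilde s)\big).
\]
The part $y(P)+h(\gamma+\rho\tilde s)\theta$ has degree at most $g+1$ in $Z$ and may be discarded. By \eqref{eq:psi}, $\psi$ is then a unit of $\Lambda$ times $T_{a,b}(Y)$, where
\[
Y=(1+sZ)\,h_1(\tilde s)\,\big(C(\zeta)+\delta(\tilde s)\big)\in\Lambda[[Z]].
\]
As $Y\equiv C(Z)+\delta(0)\pmod s$, Proposition~\ref{prop:table} shows that $T_{a+\beta,b-\beta}(Y)$ is a unit.

\emph{Step 2: an approximate relation.} We have $C(\zeta)=\sum_{N\ge1}c_NZ^N$, where $c_N=\sum_d s^{N-d}$ and $d$ runs over the powers of $2$ dividing $N$. If $N>q$ and $q\nmid N$, then $N-d\ge q$ for all such $d$. Thus
\[
C(\zeta)\equiv\sum_{N<q}c_NZ^N+\Phi(Z^q)\pmod{s^q},
\]
where $\Phi\equiv C\pmod s$. Since $T_{m+1,m}(\Phi)$ is a unit, there are $A_0,B_0\in\Lambda[Z]$ with $B_0$ monic of degree $m$, $\deg A_0\le m$ and $B_0\Phi\equiv A_0\pmod{Z^{2m+1}}$. Then $B=Z^{r_+}B_0(Z^q)$ is monic of degree $b-\beta$, and $BY\equiv\Gamma$ modulo $(s^q,Z^n)$, where
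\[
\Gamma=Z^{r_+}(1+sZ)\,h_1(\tilde s)\Big[B_0(Z^q)\Big(\sum_{N<q}c_NZ^N+\delta(\tilde s)\Big)+A_0(Z^q)\Big].
\]

\emph{Step 3: the coefficients of $\Gamma$.} Substitute $Z=\xi/s^2$, so that $\tilde s=s+\xi$, and compute in $k[[\xi,s]][1/s]$. We have
\begin{gather*}
1+sZ=s^{-1}(\xi+s),\qquad h_1(\tilde s)=h_1(\xi)+O(s),\qquad \delta(\tilde s)=O(1),\\
B_0(Z^q)=s^{-2mq}(\xi^{mq}+O(s)),\qquad A_0(Z^q)=O(s^{-2mq}).
\end{gather*}
If $N<q$ and $d$ is a power of $2$ dividing $N$, then $N+d\le q$. Therefore
\[
\sum_{N<q}c_NZ^N=s^{-q}\Big(\sum_{d=1,2,4,\dots,q/2}\xi^{q-d}+O(s)\Big).
\]
Altogether $\Gamma=s^{-2(a-\alpha)-1}\big(\xi^{a-\alpha+1}H(\xi)+O(s)\big)$. In terms of the coefficients in $Z$, this says that
\begin{equation}\label{eq:Gamma}
\Gamma_{a+i}=s^{2\alpha-1+2i}\big(H_{\alpha-1+i}+O(s)\big)\qquad\text{for all } i\in\mb{Z}.
\end{equation}

\emph{Step 4: the determinant.} In the list of vectors defining $T_{a,b}(Y)$, we may replace the last $\beta$ by $Z^iBY$ $(0\le i<\beta)$. By Step 1, the quotient of $\Lambda[Z]/(Z^n)$ by the first $n-\beta$ vectors is free with basis $Z^{a+j}$ $(0\le j<\beta)$. In this quotient the $j$-th coordinate of $Z^iBY$ is the sum of $\Gamma_{a+j-i}$, a $\Lambda$-linear combination of the $\Gamma_{a+j'-i}$ with $j'\ge\beta$, and a multiple of $s^q$. Since $2\alpha-1+2(j-i)<q$, it equals
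\[
s^{2\alpha-1+2(j-i)}\big(H_{\alpha-1+j-i}+O(s)\big)
\]
by \eqref{eq:Gamma}. Taking the determinant, we find that $\psi$ is a unit times $s^{(2\alpha-1)\beta}(\Delta_P+O(s))$. As $\ord_Ps=\ord_P\eta=2$, this proves the theorem when $h'(\gamma)\ne0$.

\emph{Step 5: multiple zeros of $h$.} Apply the above to the curve with indeterminate coefficients. By Gauss's lemma, $h^{(2\alpha-1)\beta}$ divides $\psi$ as a universal polynomial over $\mb{F}_2$. So if $h'(\gamma)=0$, the order of $w(\lambda)$ at $P$ is at least twice the stated bound.
\end{proof}

\subsection{Local Euler indices}\label{subsec:index}
Assume now that $\deg f=2g+1$ and $\deg h\le g$, so that there is a rational ramification point $\infty_X$ and $L=\mc{O}(2\ell\infty_X)$. The rational section $1\otimes\omega^{\binom n2+1}$ of $L^n\otimes K_X^{\binom n2+1}$ has as divisor an even multiple of $\infty_X$. We fix the relative orientation in which this section is a square. When $2\ell-g\equiv1\pmod4$, both $n$ and $\binom n2+1$ are even, and this is the orientation used in \cite{CDH}.

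For $\gamma$ algebraic of degree $d$ over $F$, let $\mathrm{Sch}_\gamma:\GW(F(\gamma))\to\GW(F)$ be the Scharlau transfer along the functional $\sum_{i<d}c_i\gamma^i\mapsto c_{d-1}$. Brazelton and McKean \cite{BM} use this transfer to compute local degrees at inseparable points of the line.

\begin{thm}\label{thm:index}
Let $F$ be any field, let $\ell>g$, and suppose that $w(\lambda)\neq0$. Let $P$ be a closed point of $X$ of degree $d_P$, and let $m=\ord_Pw(\lambda)$.

If $m$ is even, or if $p=2$ and $P$ is the only point over $\pi(P)$, then $\ind_Pw(\lambda)=\frac{md_P}{2}\mb{H}$. In all other cases
\[
\ind_Pw(\lambda)=\tfrac{(m-1)d_P}{2}\,\mb{H}+\vartheta_P,
\]
where $\vartheta_P$ is as follows.
\begin{enumerate}
\item Let $p\ne2$ and $P=(\gamma,0)$. Let $\Xi s^e$ be the lowest nonzero term of $\sum_\nu K_\nu S_\nu(H)s^{|\nu|}$. Then $m=G+2e$ and
\[
\vartheta_P=\Tr_{F(\gamma)/F}\big\langle 2\,\Xi\,f'(\gamma)^{ab+e+1}\big\rangle .
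\]
If $\Delta_P\ne0$, then $e=\alpha\beta$ and $\Xi=K_{(\alpha^\beta)}\Delta_P$.
\item Let $p\neq2$ and $P=\infty_X$. Then $\vartheta_P$ is $\langle(-1)^{ab+1}\rangle$ times the expression in \textup{(1)} for $f^*$ and $\gamma=0$.
\item Let $P\notin R_\pi$. Let $\Pi$ be the monic minimal polynomial of $\gamma=x(P)$, and write $\psi=\Pi^m\psi_1$. Then
\[
\vartheta_P=\mathrm{Sch}_\gamma\Tr_{k(P)/F(\gamma)}\big\langle\eta(P)^{G+1}\psi_1(\gamma)\big\rangle .
\]
If $P$ is inert and $p\ne2$, the inner trace is $\langle2\psi_1(\gamma)\rangle+\langle2f(\gamma)\psi_1(\gamma)\rangle$ for $G$ odd, and $\mb{H}$ for $G$ even.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a Nisnevich coordinate $z$ at $P$ and a compatible trivialization, in which $w(\lambda)$ is a function $W$. By definition \cite[\S4]{KW1}, the index is the class of the Scheja--Storch form on $\mc{O}_P/(W)$. In one variable this is the residue pairing
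\[
(\phi_1,\phi_2)\mapsto\Res_P(\phi_1\phi_2\,dz/W);
\]
see \cite{KW2}. Residues here take values in $F$; they are independent of coordinates and compatible with traces \cite{Ta}. Compatibility of the trivialization says that $dz/W$ is the square of a rational function times
\[
\Omega=\frac{\omega}{\eta^G\psi}=\frac{dx}{\eta^{G+1}\psi}.
\]
Thus $z$ plays no further role.

The ideal $\mathfrak m_P^{\lceil m/2\rceil}$ is totally isotropic, with orthogonal complement $\mathfrak m_P^{\lfloor m/2\rfloor}$. In any characteristic a metabolic form is a multiple of $\mb{H}$ in $\GW(F)$. This settles the case of even $m$. For odd $m$ it leaves a form $\vartheta_P$ on $k(P)$, namely $\Res_P(\phi_1\phi_2\Omega')$, where $\Omega'$ is any square multiple of $\Omega$ with a simple pole at $P$.

Let $p=2$, and let $P$ be the only point over $\pi(P)$. If $P=\infty_X$, then $m$ is even because $(\eta^*)^G\psi^*$ is a polynomial in $x^*$. Otherwise the index is the form $\Res_P(\phi_1\phi_2\Omega)$ on $\mc{O}_P/(h^G\psi)$, and $\Omega$ is pulled back from $\mb{P}^1$. The trace from $F(X)$ to $F(x)$ kills $F(x)$. So $\mc{O}_{\pi(P)}/(h^G\psi)$ is a totally isotropic subspace of half the dimension.

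In (1), the extension $F(\gamma)/F$ is separable because $f$ is. We have $\omega=dy/f'(x)$ and $s=y^2/f'(\gamma)+\cdots$. Proposition~\ref{prop:expansion} gives
\[
\Omega=\big(2^G\,\Xi\,f'(\gamma)^{ab-e+1}y^{G+2e}+\cdots\big)^{-1}dy,
\]
and $G$ is odd because $m$ is. This gives $\vartheta_P$, and the last assertion of (1) is Theorem~\ref{thm:odd}.

For (2), equation \eqref{eq:star} gives $\Omega=(-1)^{ab+1}(x^*)^{gn^2/2+g-1}\Omega^*$. As $G$ is odd, either $g\equiv1\pmod4$ and $n$ is even, or $g\equiv2\pmod4$ and $n$ is odd. In both cases the exponent of $x^*$ is even.

In (3), take $\Omega'=\eta^{G+1}\psi_1\,dx/\Pi$ and apply the trace to $F(x)$. The residue of $\phi\,dx/\Pi$ at $\gamma$ is the functional defining $\mathrm{Sch}_\gamma$, evaluated at $\phi(\gamma)$. The inert case follows by writing the trace form in the basis $1,y$.
\end{proof}

\begin{rem}\label{rem:small}
For $\ell\le g$ the Wronskian of $(1,x,\dots,x^\ell)$ is $dx^N$, with $N=\binom{\ell+1}2$. The same argument applies with $\Omega=dx/\eta^{N+1}$. All indices are multiples of $\mb{H}$ unless $p\neq2$ and $N$ is odd. In that case $m=N$ along $R_\pi$, and $\vartheta_P$ is $\Tr\langle2f'(\gamma)\rangle$ at $(\gamma,0)$ and $\langle-2(f^*)'(0)\rangle$ at $\infty_X$.
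\end{rem}

\begin{rem}
The global formula $\sum_P\ind_Pw(\lambda)=\frac{gn^2}2\mb{H}$ now follows for $p=2$ as well. Indeed, the two points of a split fibre have equal indices, and $2\langle c\rangle=\mb{H}$ in characteristic $2$.
\end{rem}

\section{The inflection divisor of a general hyperelliptic curve}\label{sec:general}

In this section the base field $k$ is algebraically closed. Recall that $\mu$ is given by \eqref{eq:mu} and that $q_0$ is the $p$-part of $n$.

\begin{thm}\label{thm:general}
Let $p\ge0$ and $\ell>g\ge1$. For all equations \eqref{eq:curve} in a dense open set, $w(\lambda)$ is nonzero, vanishes to order exactly $\mu$ at each ramification point, and vanishes to order exactly $q_0$ at each of its other zeros. The number of these other zeros is therefore
\[
\frac{gn^2-(2g+2)\mu}{q_0}\quad\text{if }p\ne2,\qquad\qquad \frac{gn^2-(g+1)\mu}{q_0}\quad\text{if }p=2.
\]
\end{thm}

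The conclusion depends only on the double cover, so the open set may be taken stable under changes of coordinates. In particular the theorem applies to a general equation of the shape used in \S\ref{subsec:index}.

\subsection{Consecutive Wronskians}
In this subsection and the next we allow $h\ne0$ in every characteristic. Let $\mc{A}\cong\mb{A}^{3g+3}$ be the space of all equations \eqref{eq:curve}, singular or not, with $h(0)=1$ and $f(0)=0$. Let $y\in xk[\mc{A}][[x]]$ be the branch through the origin, so that $\eta=2y+h$ has constant term $1$. Put
\[
\tau_\ell=T_{\ell+1,\ell-g}(y)\in k[\mc{A}]\qquad(\ell\ge g).
\]
Then $\tau_g=1$. If the coefficients of $x^j$ in $f$ and $h$ are given weight $j$, then $\tau_\ell$ is homogeneous.

Let $V_\ell$ be the space of pairs of polynomials $(A,B)$ with $\deg A\le\ell$ and $\deg B<\ell-g$. Then $\tau_\ell$ vanishes at a point of $\mc{A}$ exactly when some nonzero $(A,B)\in V_\ell$ satisfies $\ord_x(A+By)\ge 2\ell-g+1$.

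\begin{lemma}\label{lem:R}
Fix a point of $\mc{A}$ at which $\tau_{\ell-1}\ne0$ and $\tau_\ell=0$. Up to a scalar there is a unique nonzero $(A,B)\in V_\ell$ for which $\varphi=A+By$ has order at least $n$. It satisfies $B(0)\ne0$ and
\[
\varphi\,(\varphi-B\eta)=A^2-ABh-B^2f=x^nR,\qquad \deg R<g .
\]
For $j\ge0$, we have $\tau_\ell=\dots=\tau_{\ell+j}=0$ if and only if $x^j$ divides $R$.
\end{lemma}

\begin{proof}
Choose such a pair. Since $\tau_{\ell-1}\ne0$, it does not lie in $V_{\ell-1}$, and $A$ and $B$ have no common linear factor. As $A(0)=0$, we get $B(0)\ne0$, so $\varphi-B\eta$ is a unit. The displayed norm has degree at most $2\ell=n+g-1$. Hence $\deg R<g$ and $\ord\varphi=n+\ord R$. If $x^j\mid R$, the series $x^i\varphi$ shows that $\tau_{\ell+i}=0$ for $0\le i\le j$.

Conversely, suppose that $\ord\varphi\ge n+j-1$, and that a nonzero $(A_1,B_1)\in V_{\ell+j}$ gives a series $\varphi_1=A_1+B_1y$ of order at least $n+2j$. The polynomial $AB_1-A_1B=B_1\varphi-B\varphi_1$ has degree at most $n+j-2$ and order at least $n+j-1$, so it vanishes. Thus $(A_1,B_1)=Q\cdot(A,B)$ for a polynomial $Q$, and $\deg Q\le j$ because $(A,B)\notin V_{\ell-1}$. For $j=0$ this is the uniqueness. In general it gives $\ord\varphi\ge n+j$, and we conclude by induction on $j$.
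\end{proof}

Let $\Sigma\subset\mc{A}$ be the closed set on which $y$ is a polynomial of degree at most $g+1$. It is parameterized bijectively by the pairs $(h,y)$, so it is irreducible of codimension $g+1$.

\begin{prop}\label{prop:regular}
Let $\ell>g$ and $1\le j\le g+1$. Every irreducible component of $\{\tau_\ell=\dots=\tau_{\ell+j-1}=0\}$ has codimension $j$ in $\mc{A}$ and contains $\Sigma$.
\end{prop}

\begin{proof}
Every $\tau_\ell$ with $\ell>g$ vanishes on $\Sigma$. Conversely, suppose that $\tau_\ell=\dots=\tau_{\ell+g}=0$ at some point. Since $\tau_g=1$, we may decrease $\ell$ until $\tau_{\ell-1}\ne0$. Lemma~\ref{lem:R} gives $R=0$, so $\varphi=0$ and $y$ is a rational function of $x$. By \eqref{eq:curve} it is a polynomial of degree at most $g+1$. This proves the case $j=g+1$.

In general, a component $\mc{W}$ has codimension at most $j$. It is a weighted cone, so it contains the vertex $(h,f)=(1,0)$, which lies in $\Sigma$. Imposing the $g+1-j$ further equations $\tau_{\ell+j}=\dots=\tau_{\ell+g}=0$ on $\mc{W}$ gives a nonempty closed subset of $\Sigma$, of codimension at most $\operatorname{codim}\mc{W}+g+1-j$ in $\mc{A}$. Hence $\operatorname{codim}\mc{W}=j$, and that subset is all of $\Sigma$.
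\end{proof}

\subsection{Multiplicities away from $R_\pi$}
Near the origin, the Wronskian with respect to $x$ is the power series $T_{a,b}(y(x_0+Z))$ in $x_0$. It is the determinant of
\[
V_\ell\otimes k[[x_0]]\longrightarrow k[[x_0,x]]/(x-x_0)^n,\qquad (A,B)\mapsto A+By,
\]
and may be computed in the basis $1,x,\dots,x^{n-1}$ of the target. Put $\sigma=x_0^{q_0}$ and $n'=n/q_0$, so that $(x-x_0)^n=(x^{q_0}-\sigma)^{n'}$ and $n'\ne0$ in $k$. The Wronskian is then a series in $\sigma$, say
\[
\tau_\ell+\tau'\sigma+O(\sigma^2),\qquad \tau'\in k[\mc{A}].
\]

\begin{prop}\label{prop:codim2}
The locus $\{\tau_\ell=\tau'=0\}$ has codimension at least $2$ in $\mc{A}$.
\end{prop}

\begin{proof}
We claim that at a point as in Lemma~\ref{lem:R},
\begin{equation}\label{eq:criterion}
\tau'\ne0\iff [x^{q_0-1}]\,(R/\eta)\ne0 .
\end{equation}
For $\sigma=0$ the map above has a one-dimensional kernel, spanned by $(A,B)$. Its image is the kernel of the nonzero functional $\chi\mapsto[x^{n-1}]B\chi$. Indeed, $B(A_1+B_1y)\equiv A_1B-AB_1\pmod{x^n}$, and the right side has degree at most $n-2$.

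Modulo $\sigma^2$ we have $x^n=n'\sigma x^{n-q_0}$ in the target, so $(A,B)$ maps to $n'\sigma x^{-q_0}\varphi$. Thus $\tau'\ne0$ if and only if $[x^{n+q_0-1}]B\varphi\ne0$. Finally $B\varphi=(\varphi^2-x^nR)/\eta$ and $\ord\varphi^2\ge2n\ge n+q_0$. This proves \eqref{eq:criterion}.

Now take any component of the hypersurface $\{\tau_\ell=0\}$, and put $j=\min(q_0,g)$. By Proposition~\ref{prop:regular} and Krull's theorem, it contains a component $\mc{W}$ of $\{\tau_\ell=\dots=\tau_{\ell+j-1}=0\}$. By the same proposition with $j+1$ equations (and because $\tau_g=1$), neither $\tau_{\ell-1}$ nor $\tau_{\ell+j}$ vanishes identically on $\mc{W}$. So $\ord R=j-1$ at a general point of $\mc{W}$.

If $q_0\le g$, then \eqref{eq:criterion} gives $\tau'\ne0$ at such a point. If $q_0>g$, then $R$ is a nonzero constant times $x^{g-1}$, and we need $[x^{q_0-g}]\eta^{-1}\ne0$. This coefficient is a regular function on $\mc{A}$. It equals $1$ at the point $(h,f)=(1-x,0)$, which lies in $\Sigma$ and hence in $\mc{W}$. So it is nonzero at a general point of $\mc{W}$. In both cases $\tau'$ does not vanish identically on the chosen component.
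\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
First consider the pairs consisting of a smooth equation and a finite branch point $\gamma$. They form an irreducible variety of the same dimension as the space of equations. By Theorems~\ref{thm:odd} and~\ref{thm:two}, it suffices to show that $\Delta_P$ is not identically zero on it. We may assume that $\beta>0$.

For $p\ne2$, the series $H^2$ is a general polynomial of degree at most $2g+1$ with constant term $1$, and $\Delta_P$ is a polynomial in its coefficients. By \eqref{eq:alpha} we may evaluate this polynomial at $H=1+s^\alpha$. The Toeplitz matrix is then unitriangular, so $\Delta_P=1$.

For $p=2$, the polynomial $h_1$ is general of degree at most $g$ with constant term $1$. If $\alpha=1$, then $\Delta_P=1$. If $\alpha\ge2$, take $h_1=1+cs^{\alpha-1}$, as \eqref{eq:alpha} allows. Then $\Delta_P$ is a monic polynomial of degree $\beta$ in $c$. Thus on a general curve every ramification point has multiplicity $\mu$, and in particular $w(\lambda)\ne0$.

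Next consider the pairs consisting of a smooth equation, with arbitrary $h$, and an affine point $(x_0,y_0)$ at which $\eta_0=\eta(x_0,y_0)\ne0$. The substitution $(x,y)\mapsto(x_0+x,\,y_0+\eta_0y)$ identifies the variety of these pairs with an open subset of $\mc{A}\times\mb{A}^2\times\mb{G}_m$. It has relative dimension one over the space of equations. By Proposition~\ref{prop:codim2}, the zeros of $w(\lambda)$ of order other than $q_0$ form a subset of codimension at least $2$, which cannot dominate that space. The starred chart accounts for the points at infinity. The count follows because the inflection divisor has degree $gn^2$. \qed

\section{Geometric interpretations and special curves}\label{sec:special}

\subsection{Characteristic greater than $2g$}
Here the squares can be eliminated from the statement.

\begin{coro}
Let $p>2g$. Then $p\mid\det M(\ell,g)$ if and only if $n=n_0+r$ with $p\mid n_0$ and $|r|<g$. In that case, if $q$ is the $p$-part of $n_0$, then
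\[
\alpha=\Big\lfloor\frac{g+1-|r|}2\Big\rfloor,\qquad \beta=\frac{q-1}2-g+\alpha,\qquad \mu=\alpha q+\binom{g+1-2\alpha}2 .
\]
\end{coro}

\begin{proof}
A square of level $q$ containing $(a,b)$ satisfies
\[
n-g+1=2b+2\le(j+1)q\le iq\le2a-2=n+g-1.
\]
As $q>2g$, this forces $i=j+1$ and $iq=n_0$. Conversely, if $q\mid n_0$, the square with these indices contains $(a,b)$. Substituting its corners in the definitions gives the formulae.
\end{proof}

For any odd $p$ with $\beta>0$, the dual Jacobi--Trudi identity gives $\Delta_P=\pm T_{\beta,\alpha}(1/H)$, and $1/H\equiv(H^2)^{(q-1)/2}\pmod{s^q}$. So, up to a nonzero factor, $\Delta_P$ is a determinant of size $\alpha\le\frac{g+1}2$ in the coefficients of $f(\gamma+s)^{(q-1)/2}$. For $g=1$ it is the coefficient of $s^{q-1}$, which vanishes exactly for supersingular curves.

\subsection{Variation in moduli}
Hypothesis (iv) has the following geometric meaning.

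\begin{coro}
Let $p\neq2$. The multiplicity of a ramification point is the same on all hyperelliptic curves of genus $g$ over $\overline F$ if and only if $\det M(\ell,g)\neq0$ in $F$.
\end{coro}

\begin{proof}
If the determinant is nonzero, then $\alpha=\beta=0$ and $\Delta_P=1$. Otherwise $\Delta_P$ is homogeneous of positive weight in the coefficients of the monic polynomial $x^{2g+1}H(1/x)^2$, whose discriminant is nonzero exactly when the curve is smooth. It does not vanish at $H=1+s^\alpha$, which is a point of the irreducible discriminant hypersurface. So the hypersurface $\{\Delta_P=0\}$ is not contained in the discriminant. Hence some smooth curve has a ramification point of multiplicity greater than $\mu$.
\end{proof}

\subsection{An ordinary curve that is everywhere inflected}
The case $g=1$ suggests that Theorem~\ref{thm:general} might hold for all ordinary curves. In higher genus even the finiteness of the inflection locus can fail for them. The splitting of the Jacobian below is known in characteristic zero \cite{Pa}.

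\begin{prop}\label{prop:example}
The genus $5$ curve $y^2=x(x^{10}+11x^5-1)$ over $\mb{F}_{61}$ is ordinary, and each of its geometric points is an inflection point of $|66\infty_X|$.
\end{prop}

\begin{proof}
The map $(u,v)=(x^5,x^2y)$ is a separable cover of the elliptic curve $E:v^2=u(u^2+11u-1)$, and a direct count gives $\#E(\mb{F}_{61})=60$. As $61\equiv1\pmod5$, Klein's binary icosahedral group acts on $X$ over $\mb{F}_{61}$. Its representation on $H^0(K_X)$ is the fourth symmetric power of the standard one, which is irreducible. So five translates of the map to $E$ define an isogeny $\mathrm{Jac}(X)\to E^5$ over $\mb{F}_{61}$.

Hence $X$ is ordinary, and the Frobenius map $\mathrm{Fr}$ satisfies $\mathrm{Fr}^2-2\,\mathrm{Fr}+61=0$ on its Jacobian. Let $\iota$ be the hyperelliptic involution. For every geometric point $P$ we obtain
\[
62P+\iota P+2\,\iota\mathrm{Fr}(P)+\mathrm{Fr}^2(P)\sim66\infty_X .
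\]
Since $n=62$, the point $P$ is inflectionary.
\end{proof}

We do not know how to classify the curves on which $w(\lambda)$ vanishes identically, a question raised in \cite[\S2.7]{CDH}. By Theorems~\ref{thm:odd} and~\ref{thm:two}, such a curve has $\Delta_P=0$ at every ramification point.

\begin{thebibliography}{CDGHS}
\bibitem[Bo]{Bo} J. Boxall, {\it On the number of points of given order on odd-degree hyperelliptic curves}, arXiv:2008.05253.
\bibitem[BM]{BM} T. Brazelton and S. McKean, {\it Lifts, transfers, and degrees of univariate maps}, arXiv:2112.04592.
\bibitem[Ca]{Ca} D. G. Cantor, {\it On the analogue of the division polynomials for hyperelliptic curves}, J. Reine Angew. Math. {\bf 447} (1994), 91--145.
\bibitem[Ci]{Ci} J. Cigler, {\it A curious class of Hankel determinants}, arXiv:1803.05164.
\bibitem[CDGHS]{CDGHS} E. Cotterill, I. Darago, C. Garay L\'opez, C. Han, and T. Shaska, {\it Arithmetic inflection of superelliptic curves}, Michigan Math. J. (2025); arXiv:2110.04813.
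\bibitem[CDH]{CDH} E. Cotterill, I. Darago, and C. Han, {\it Arithmetic inflection formulae for linear series on hyperelliptic curves}, Math. Nachr. {\bf 296} (2023); arXiv:2010.01714.
\bibitem[dJ]{dJ} R. de Jong, {\it One half log discriminant and division polynomials}, arXiv:1207.5387.
\bibitem[DV]{DV} M. de Sainte-Catherine and G. Viennot, {\it Enumeration of certain Young tableaux with bounded height}, in ``Combinatoire \'enum\'erative'', Lecture Notes in Math. {\bf 1234} (1986), 58--67.
\bibitem[Gr]{Gr} W. B. Gragg, {\it The Pad\'e table and its relation to certain algorithms of numerical analysis}, SIAM Rev. {\bf 14} (1972), 1--62.
\bibitem[KW1]{KW1} J. Kass and K. Wickelgren, {\it An arithmetic count of the lines on a smooth cubic surface}, Compositio Math. {\bf 157} (2021), 677--709.
\bibitem[KW2]{KW2} J. Kass and K. Wickelgren, {\it A classical proof that the algebraic homotopy class of a rational function is the residue pairing}, Linear Algebra Appl. {\bf 595} (2020), 157--181.
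\bibitem[Ne]{Ne} A. Neeman, {\it Weierstrass points in characteristic $p$}, Invent. Math. {\bf 75} (1984), 359--376.
\bibitem[Pa]{Pa} J. Paulhus, {\it Elliptic factors in Jacobians of hyperelliptic curves with certain automorphism groups}, in ``ANTS X'', Open Book Series {\bf 1} (2013), 487--505.
\bibitem[SV]{SV} K.-O. St\"ohr and J. F. Voloch, {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. {\bf 52} (1986), 1--19.
\bibitem[Ta]{Ta} J. Tate, {\it Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 1} (1968), 149--159.
\end{thebibliography}

\end{document}
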